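\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}

\title{Random homomorphisms and graph norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Sch\"ulke proved that the twisted blow-up of a cycle of length at least five is not weakly norming. This family contains the M\"obius ladder $K_{5,5}\setminus C_{10}$ and the prism $C_6\square K_2$. Sidorenko then showed that every weakly norming graph is edge-transitive.

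We give a short proof of both results that uses only the triangle inequality and the weak law of large numbers. If $H$ is not edge-transitive, we colour the edges of a weighted power of $H$ red and blue so that almost every homomorphic copy of $H$ receives both colours. The two colour classes then violate the triangle inequality. We also give short proofs of the other two theorems of Lee and Sch\"ulke, on $K_{t,t}$ minus a perfect matching and on convexity.
\end{abstract}

\section{Introduction}

Counting $4$-cycles is a standard way to measure how far a graph is from being quasirandom, and much of its usefulness comes from the fact that the fourth root of the count is a norm. The theory of graph norms asks which graphs can take the place of the $4$-cycle.

Let $\W$ be the space of bounded symmetric measurable functions $W:[0,1]^2\to\mathbb{R}$, where functions that agree almost everywhere are identified. Those with values in $[0,1]$ are \emph{graphons} and those with values in $[-1,1]$ are \emph{signed graphons}. For a graph $H$ with $e(H)\geq 1$ edges, write
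\[
 t_H(W)=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\,dx .
\]
The graph $H$ is \emph{norming} if $\norm{W}_H:=|t_H(W)|^{1/e(H)}$ is a norm on $\W$, and \emph{weakly norming} if $\norm{W}_{r(H)}:=t_H(|W|)^{1/e(H)}$ is one. The following problem goes back to Lov\'asz and to Hatami; see~\cite{H10,L12}.

\begin{question}
Which graphs are norming, and which are weakly norming?
\end{question}

Even cycles, complete bipartite graphs and hypercubes are weakly norming~\cite{H10}. So are $K_{t,t}$ minus a perfect matching~\cite{L12} and the reflection graphs of Conlon and Lee~\cite{CL17}. Every weakly norming graph satisfies the inequality $t_H(W)\geq t_{K_2}(W)^{e(H)}$ for graphons $W$~\cite{H10}, which Sidorenko~\cite{Sid93} conjectured for all bipartite $H$. A counterexample to the general conjecture was recently announced in~\cite{OAI26}. Its best-known test case has long been the \emph{M\"obius ladder} $K_{5,5}\setminus C_{10}$, and Hatami asked whether this graph and the prisms $C_{2k}\square K_2$ are weakly norming.

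Both belong to one family. The \emph{twisted blow-up} $C_k^{\bowtie}$ of the $k$-cycle has vertices $a_i$ and $b_i$ for $i\in\mathbb{Z}_k$, and its edges are the pairs $a_ib_j$ with $j-i\in\{-1,0,1\}$. Thus $C_5^{\bowtie}$ is the M\"obius ladder and $C_{2k}^{\bowtie}\cong C_{2k}\square K_2$. The graphs $C_3^{\bowtie}\cong K_{3,3}$ and $C_4^{\bowtie}\cong Q_3$ are weakly norming, and Lee and Sch\"ulke showed that there are no further examples. Our main purpose is to give a simpler proof of their theorem.

\begin{theorem}[Lee and Sch\"ulke~\cite{LS21}]\label{thm:bowtie}
If $k\geq 5$, then $C_k^{\bowtie}$ is not weakly norming. In particular, neither is $K_{5,5}\setminus C_{10}$.
\end{theorem}

The original proof passes from norms to convex polynomials and then finds a negative $2\times2$ minor in a Hessian, by classifying certain homomorphisms from $C_k^{\bowtie}$ to a three-vertex weighted graph. The simplest proof that we know of is due to Sidorenko, and it explains the theorem by a lack of symmetry.

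\begin{theorem}[Sidorenko~\cite{Sid20}]\label{thm:transitive}
If $H$ is weakly norming, then its automorphism group acts transitively on its edges.
\end{theorem}

Sidorenko perturbs Hatami's H\"older-type inequality~\cite{H10} to show that $t_{H-e}=t_{H-f}$ for all edges $e$ and $f$. He then applies the theorem that homomorphism densities determine a graph~\cite[Theorem~5.29]{L12} to obtain $H-e\cong H-f$. To turn this isomorphism into an automorphism of a general $H$, he uses two structure theorems for weakly norming graphs, one on their degrees~\cite{H10} and one on their components~\cite{GHL22}.

We prove Theorem~\ref{thm:transitive}, and with it Theorem~\ref{thm:bowtie}, directly from the definition. None of these four results is needed, and nothing is differentiated or perturbed. The idea is that two edges in different orbits behave differently under a random homomorphism from $H$ to itself. Many independent samples tell the two edges apart, and a test that tells them apart is a two-colouring that breaks the triangle inequality.

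Parts of the argument have precedents. Tensor powers are the tool behind Hatami's inequality, and the statement that all edges must behave alike is the counterpart of Sidorenko's identity $t_{H-e}=t_{H-f}$. Recognising isomorphisms from a homomorphism polynomial is a classical idea of the kind found in~\cite[Chapter~5]{L12}. Typical parts of tensor powers have been used for Sidorenko's inequality, for instance by Szegedy~\cite{Sz15} and Zhao~\cite{Z26}. Our contribution is the colouring, which goes from two inequivalent edges to a failure of the triangle inequality in one step.

\medskip

The paper~\cite{LS21} contains two further theorems. They play no part in our proof of Theorem~\ref{thm:bowtie}, but we include short proofs of them as well.

\begin{theorem}[\cite{LS21}]\label{thm:crown}
If $t\geq 4$, then the graph obtained from $K_{t,t}$ by deleting a perfect matching is not norming.
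\end{theorem}

\begin{theorem}[\cite{LS21}]\label{thm:convex}
A graph $H$ is
\begin{enumerate}[(i)]
\item weakly norming exactly when $t_H$ is convex on the set of graphons;
\item norming exactly when $t_H$ is strictly convex on the set of signed graphons.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

A \emph{weighted graph} is a finite graph $G$ in which each edge $g$ has a weight $w_g\in(0,1]$. The \emph{weight} of a homomorphism $\varphi:H\to G$ is
\[
 w(\varphi)=\prod_{g\in E(H)}w_{\varphi(g)},
\]
where $\varphi(uv)$ denotes the unordered pair $\varphi(u)\varphi(v)$. If there is at least one homomorphism $H\to G$, then a \emph{random homomorphism} is one chosen with probability proportional to its weight.

Divide $[0,1]$ into equal intervals indexed by $V(G)$. The weighted adjacency matrix of $G$ then becomes a step graphon $W_G$, and
\begin{equation}\label{eq:count}
 t_H(W_G)=|V(G)|^{-|V(H)|}\sum_{\varphi:H\to G}w(\varphi).
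\end{equation}
We use the triangle inequality in the following form.

\begin{lemma}\label{lem:mono}
Let $H$ be a weakly norming graph with $m$ edges, and let $G$ be a weighted graph that admits a homomorphism from $H$. However the edges of $G$ are coloured red and blue, the image of a random homomorphism $H\to G$ is monochromatic with probability at least $2^{-m}$.
\end{lemma}

\begin{proof}
Let $R$ and $B$ be the red and blue spanning subgraphs, so that $W_G=W_R+W_B$. By~\eqref{eq:count}, the image is entirely red with probability $\rho=t_H(W_R)/t_H(W_G)$ and entirely blue with probability $\beta=t_H(W_B)/t_H(W_G)$. The triangle inequality says that $1\leq\rho^{1/m}+\beta^{1/m}$, so one of $\rho$ and $\beta$ is at least $2^{-m}$.
\end{proof}

\section{Random homomorphisms and weakly norming graphs}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Suppose that $H=(V,E)$ has edges $e$ and $f$ such that no automorphism maps $f$ to $e$. Isolated vertices affect neither this property nor $t_H$, so we may assume that there are none.

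Give the edges of $H$ variable weights $w_g$, and consider the polynomials
\[
 \sum_{\varphi(e)=e}w(\varphi)\qquad\text{and}\qquad\sum_{\varphi(f)=e}w(\varphi),
\]
where $\varphi$ ranges over the homomorphisms $H\to H$. If $w(\varphi)$ is the monomial $\prod_{g\in E}w_g$, then $\varphi$ is onto the edges, hence onto the vertices, and is therefore an automorphism. So this monomial does not occur in the second polynomial. It does occur in the first, thanks to the identity map. We may thus fix weights in $(0,1]$ at which the two polynomials differ. For a random homomorphism $\varphi:H\to H$, this means that
\[
 p:=\PP[\varphi(e)=e]\ \neq\ \PP[\varphi(f)=e]=:q.
\]

Let $G$ be the weighted graph on $V^n$ in which $x$ and $y$ are adjacent if $x_iy_i\in E$ for every $i$, the edge $xy$ having weight $\prod_i w_{x_iy_i}$. Colour $xy$ red if the proportion of indices $i$ with $x_iy_i=e$ is closer to $p$ than to $q$, and blue otherwise.

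A homomorphism $\Phi:H\to G$ is the same as an $n$-tuple $(\varphi_1,\dots,\varphi_n)$ of homomorphisms $H\to H$, and its weight is $\prod_i w(\varphi_i)$. Hence the coordinates of a random $\Phi$ are independent copies of $\varphi$. By the weak law of large numbers, the proportion of indices with $\varphi_i(e)=e$ tends to $p$ in probability as $n\to\infty$, and the proportion with $\varphi_i(f)=e$ tends to $q$. So $\Phi(e)$ is red and $\Phi(f)$ is blue with probability tending to $1$. By Lemma~\ref{lem:mono}, $H$ is not weakly norming.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bowtie}]
As $k\geq5$, the residues $0,\pm1,\pm2$ are distinct modulo $k$. Two distinct vertices $a_i$ and $a_j$ therefore have two common neighbours if $j-i=\pm1$, and at most one otherwise. It follows that the only $4$-cycles in $C_k^{\bowtie}$ are $a_ib_ia_{i+1}b_{i+1}$ for $i\in\mathbb{Z}_k$. The edge $a_0b_0$ lies in two of them and the edge $a_0b_1$ lies in one. Thus $C_k^{\bowtie}$ is not edge-transitive, and Theorem~\ref{thm:transitive} applies.
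\end{proof}

This completes the proof of the main result. The next two sections are independent of it and of each other.

\section{Binary rank and norming graphs}

For a bipartite graph $F$, let $\rk(F)$ be the rank over $\FF_2$ of its bipartite adjacency matrix.

\begin{lemma}\label{lem:rank}
Let $H$ be a bipartite norming graph and let $F\subseteq H$ have at least one edge. Then $e(F)/\rk(F)\leq e(H)/\rk(H)$.
\end{lemma}

\begin{proof}
Let $W$ be the step function of the Hadamard matrix $\big((-1)^{x\cdot y}\big)_{x,y\in\FF_2^n}$. Let $J$ be a bipartite graph with bipartite adjacency matrix $M$. The $n$ coordinates contribute independently to $t_J(W)$, so for uniformly random binary vectors $u$ and $v$ we have
\[
 t_J(W)=\big(\mathbb{E}\,(-1)^{u^TMv}\big)^n=\PP[Mv=0]^n=2^{-n\rk(J)}.
\]
Put $m=e(H)$ and $c=\norm{W}_H=2^{-n\rk(H)/m}$. Expanding the product gives $t_H(c+W)=\sum_J c^{m-e(J)}t_J(W)$, where $J$ runs over the spanning subgraphs of $H$, and every term is positive. Keeping only the term with $E(J)=E(F)$ and using the triangle inequality, we get
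\[
 c^{m-e(F)}2^{-n\rk(F)}\leq t_H(c+W)\leq(2c)^m.
\]
That is, $n\big(e(F)\rk(H)/m-\rk(F)\big)\leq m$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crown}]
Let $H$ be the graph in question, so $e(H)=t(t-1)$. A vector $v$ lies in the kernel of its bipartite adjacency matrix over $\FF_2$ exactly when $v_i=\sum_jv_j$ for every $i$. The only possible nonzero solution is the all-ones vector, which is a solution exactly when $t$ is odd. Hence $e(H)/\rk(H)$ equals $t$ for odd $t$ and $t-1$ for even $t$. But $H$ contains $K_{2,t-2}$, which has rank one and $2t-4$ edges. Since $2t-4>t$ for $t\geq5$ and $2t-4>t-1$ for $t\geq4$, Lemma~\ref{lem:rank} shows that $H$ is not norming.
\end{proof}

\begin{remark}
Lemma~\ref{lem:rank} is the case of Hadamard matrices in the known inequality $\norm{W}_F\leq\norm{W}_H$ for subgraphs of norming graphs~\cite{H10,CL24}, and its proof is an instance of Hatami's tensor power argument. The $2\times2$ Hadamard matrix also appears as a block of the test matrix in~\cite{LS21}. A different way to rule out norming graphs, through complex-valued functions, was found by Lee and Sidorenko~\cite{LSid22}.
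\end{remark}

\section{Convexity and graph norms}

Part (i) of Theorem~\ref{thm:convex} is also implicit in~\cite{DGHRR}. We use the same homogeneity argument as~\cite{LS21}. The difference is in (ii), where an observation about polynomials replaces an inequality of Hatami.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $m=e(H)$. By scaling, we may replace the graphons by the cone $\W_+$ of nonnegative functions in $\W$, and the signed graphons by $\W$.

A function $N:\W\to[0,\infty)$ with $N(\lambda W)=|\lambda|N(W)$ is a seminorm if and only if $N^m$ is convex. One direction holds because $s\mapsto s^m$ is increasing and convex on $[0,\infty)$. For the other, take $a>N(U)$ and $b>N(W)$. Then $(U+W)/(a+b)$ is a convex combination of $U/a$ and $W/b$, so $N(U+W)\leq a+b$.

\medskip\noindent
(i) Since $t_H$ is monotone on $\W_+$, it is convex there if and only if $t_H(|\cdot|)$ is convex on $\W$, that is, if and only if $\norm{\cdot}_{r(H)}$ is a seminorm. It remains to check that this seminorm is then a norm. The step graphon of a large complete graph has positive seminorm, so the same is true of one of its edges. Hence $H$ is bipartite, say $H\subseteq K_{a,b}$. For a nonzero graphon $W$, two applications of Jensen's inequality now give $t_H(W)\geq t_{K_{a,b}}(W)\geq t_{K_2}(W)^{ab}>0$.

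\medskip\noindent
(ii) If $t_H$ is strictly convex, then $t_H(W)+t_H(-W)>0$ for all $W\neq0$. So $m$ is even and $t_H(W)>0$, and $\norm{\cdot}_H$ is a norm by the fact above.

Conversely, let $H$ be norming. Then $t_H$ has no zero in $\W\setminus\{0\}$. Any two points of this set are joined within it by a polygonal path, along which $t_H$ is continuous. As $t_H(1)=1$, it follows that $t_H$ is positive on $\W\setminus\{0\}$. Thus $m$ is even and $t_H=\norm{\cdot}_H^m$ is convex. For $U\neq0$, the convex polynomial $s\mapsto t_H(W+sU)$ has degree $m\geq2$, with leading coefficient $t_H(U)$. It is affine on no interval, and so it is strictly convex.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:transitive} shows that the triangle inequality fails by an unbounded factor. If $H$ is not edge-transitive, then for every $\varepsilon>0$ there are graphons $U$ and $W$ with disjoint supports such that
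\[
 \norm{U}_{r(H)}+\norm{W}_{r(H)}<\varepsilon\norm{U+W}_{r(H)}.
\]
The construction is also effective. By Chebyshev's inequality, each of the two colour classes contains the whole image of $\Phi$ with probability at most $1/(n(p-q)^2)$, so any $n>2^{e(H)}/(p-q)^2$ yields a counterexample to the triangle inequality.

Our colouring compares the distributions of single edges. It therefore cannot detect the edge-transitive graphs that are not weakly norming, such as the toroidal grids of Kr\'al', Martins, Pach and Wrochna~\cite{KMPW19}. It would be interesting to find equally simple colourings for these graphs.

\end{document}
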